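# Likelihood Inference at Criticality for Long-Memory Hawkes Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawkes processes fitted to earthquake and market data typically have power-law kernels and a branching ratio close to one, while the asymptotic theory of their estimators requires a stability margin. We remove that margin. For multivariate linear Hawkes processes whose kernels decay like $t^{-1-\alpha}$ with $0<\alpha<1$, the global maximum likelihood estimator is asymptotically normal and efficient, uniformly over subcritical, critical and slightly supercritical parameters. Wald and likelihood-ratio intervals for the branching ratio are valid over the same range. Baselines, amplitudes and decay exponents may all be unknown. At criticality the process is nonstationary, and baselines, kernel parameters and the branching ratio are estimated at the rates $T^{(1-\alpha)/2}$, $T^{1/2}$ and $T^{(1+\alpha)/2}$. Long memory is what makes Gaussian inference possible there: when the kernel has a finite mean, the Wald statistic has a Dickey–Fuller type limit with negative mean. The proofs replace ergodicity by a resolvent estimate and a variance inequality for quadratic forms.

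## 1. Introduction

The likelihood score of a point process $N$ with conditional intensity $\lambda(t;\theta)$ is the martingale

$$
S_T(\theta)=\int_0^T\frac{\nabla_\theta\lambda(t;\theta)}{\lambda(t;\theta)}\,\{dN(t)-\lambda(t;\theta)\,dt\}. \tag{1.1}
$$

It is the efficient member of the family of compensator estimating equations studied by Davis and Kresin (2026). The usual route from such a martingale to a confidence interval is to show that its predictable variation is nearly deterministic. For Hawkes processes (Hawkes, 1971) this step rests on ergodicity, and hence on the assumption that the branching ratio $\rho$, the spectral radius of the matrix of integrated kernels, is below one. This applies to the likelihood theory of Ogata (1978) and Clinet and Yoshida (2017), and to the semiparametric theory of Duverger and Rousseau (2026). Davis and Kresin assume both $\rho\le1-\varepsilon$ and compact memory, and they list noncompact memory among the cases that need new tools.

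The two best-known applications conflict with both assumptions. Aftershock rates follow Omori's law, with a decay exponent only slightly above one (Ogata, 1988), and the proximity of seismicity to $\rho=1$ is a question in its own right (Helmstetter and Sornette, 2002). In finance, Filimonov and Sornette (2012) used the estimated branching ratio to measure how close markets are to instability. Hardiman, Bercot and Bouchaud (2013) fitted power-law kernels and concluded that markets sit at the critical point. Settling such questions requires a confidence interval for $\rho$ that remains valid at and near one. To our knowledge no such interval has been justified.

Experience with related models suggests that the standard interval should fail. It fails for autoregressions near a unit root (Dickey and Fuller, 1979; Chan and Wei, 1987), and limits are also non-Gaussian for critical branching processes with immigration (Wei and Winnicki, 1990) and unstable integer-valued autoregressions (Barczy, Ispány and Pap, 2014). We show that it fails for short-memory Hawkes processes as well.

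Our main result is that it does not fail for the power-law kernels used in practice. For tails $t^{-1-\alpha}$ with $\alpha<1$, the whole classical likelihood theory holds uniformly in $\rho$, up to and slightly beyond one. This includes local asymptotic normality, efficiency of the global maximizer, Wilks' theorem and the usual standard errors. The user does not need to know which regime generated the data. For a univariate critical process with a regularly varying tail, the result takes the form

$$
\alpha\sqrt{N(T)}\,(\hat\rho_T-1)\Rightarrow N(0,1). \tag{1.2}
$$

The closest earlier work is probabilistic. Jaisson and Rosenbaum (2015, 2016) obtained scaling limits of nearly unstable Hawkes processes. Horst and Xu (2024) discovered the dichotomy underlying our results: univariate critical counts have a Cox–Ingersoll–Ross limit when the kernel has a finite mean, but obey a law of large numbers when it is heavy tailed. These papers do not study estimation. That a dominant deterministic trend can restore normality at a unit root is known from West (1988) and, for growing immigration, from Rahimov (2008). In our setting the trend is generated by the process itself. It also dominates in only some parameter directions, and in only part of the range of $\rho$. The main work is to control the information in all directions and all regimes at once.

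Section 2 gives the model and the results. Section 3 verifies the assumptions and describes their scope, Section 4 explains the mechanism, and Section 5 concludes. The proofs are in the supplement.

## 2. Model, estimators, and main results

### 2.1. Long-memory Hawkes processes

Let $N=(N_1,\dots,N_D)$ be a simple point process on $[0,\infty)$, with no earlier history and with intensities

$$
\lambda_i(t;\theta)=\mu_i+\sum_{j=1}^D\int_{[0,t)}h_{ij}(t-s;\beta)\,dN_j(s). \tag{2.1}
$$

The parameter $\theta=(\mu,\beta)$ ranges over $\Theta=[\mu_-,\mu_+]^D\times B\subset\mathbb R^p$, where $\mu_->0$ and $B$ is compact and convex. The vector $\beta$ contains all kernel parameters, including the amplitudes.

Write $G(\beta)=\int_0^\infty h(t;\beta)\,dt$. Let $\rho=\rho(\beta)$ be its spectral radius and $r$ its positive unit right eigenvector. Our kernels are bounded, so the process has finitely many points on bounded intervals for every value of $\rho$.

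### 2.2. Likelihood and information

The log-likelihood is

$$
\ell_T(\theta)=\sum_i\Big\{\int_0^T\log\lambda_i(t;\theta)\,dN_i(t)-\int_0^T\lambda_i(t;\theta)\,dt\Big\}.
$$

Let $\hat\theta_T=(\hat\mu_T,\hat\beta_T)$ be any measurable global maximizer over $\Theta$. No stability constraint is imposed in the maximization. The score $S_T=\nabla\ell_T(\theta)$ has predictable variation and Fisher information

$$
I_T(\theta)=\sum_i\int_0^T\frac{\nabla\lambda_i\,\nabla\lambda_i^\top}{\lambda_i}\,dt,\qquad J_T=\mathbb E_\theta I_T(\theta).
$$

Put $\hat I_T=I_T(\hat\theta_T)$. For a direction $v=(v_\mu,v_\beta)$, we abbreviate $v^\top J_Tv$ to $J_T[v]$, and similarly for other matrices.

### 2.3. Standing assumptions

The true parameter belongs to a compact set $\Theta_0$ in the interior of $\Theta$.

**Assumption 2.1.** There are constants $0<\alpha_-\le\alpha_+<1$ and $c,C>0$ such that the following hold.

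(a) *(Smooth kernels.)* Each $h_{ij}(t;\beta)$ is positive, measurable in $t$ and $C^4$ in $\beta$. For $\beta\in B$, $t\ge0$ and $n=1,\dots,4$,
$$
h_{ij}(t;\beta)\le C(1+t)^{-1-\alpha_-},\qquad |\nabla_\beta^nh_{ij}(t;\beta)|\le C\log^n(2+t)\,h_{ij}(t;\beta).
$$

(b) *(Identifiability.)* The map $\beta\mapsto h(\cdot;\beta)\in L^1$ is injective on $B$, and $e\cdot\nabla_\beta h(\cdot;\beta)\ne0$ in $L^1$ for every $\beta\in B$ and every unit vector $e$.

(c) *(Long memory at the truth.)* Each $\theta\in\Theta_0$ has an exponent $\alpha\in[\alpha_-,\alpha_+]$ such that $h_{ij}(t)\le C(1+t)^{-1-\alpha}$ for all pairs $(i,j)$, and $h_{ij}(t)\ge c(1+t)^{-1-\alpha}$ for at least one pair.

Fix any $K<\infty$ and set

$$
\Theta_T=\{\theta\in\Theta_0:\ \rho\le1+KT^{-\alpha}\}.
$$

This set contains every subcritical and every critical point of $\Theta_0$. A limit holds *uniformly* if it holds under $\mathbb P_{\theta_T}$ along every sequence $\theta_T\in\Theta_T$ with $T\to\infty$. We write $\theta$ for $\theta_T$.

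### 2.4. Rates, limits, and efficiency

**Theorem 2.2 (Uniform likelihood theory).** Under Assumption 2.1, the following hold uniformly.

(i) $Z_T:=J_T^{-1/2}S_T\Rightarrow N_p(0,\mathrm{Id})$, and $J_T^{-1/2}\hat I_TJ_T^{-1/2}\to\mathrm{Id}$ in probability.

(ii) For every $M<\infty$,
$$
\sup_{|y|\le M}\Big|\ell_T(\theta+J_T^{-1/2}y)-\ell_T(\theta)-y\cdot Z_T+\tfrac12|y|^2\Big|=o_P(1).
$$

(iii) $J_T^{1/2}(\hat\theta_T-\theta)=Z_T+o_P(1)$, and $2\{\ell_T(\hat\theta_T)-\ell_T(\theta)\}\Rightarrow\chi^2_p$.

Now let $\varphi$ be a $C^2$ real function of $\beta$ whose gradient does not vanish on $\Theta_0$. The main example is $\varphi=\rho$, which is smooth because $G$ has positive entries. Regard $\nabla\varphi$ as a vector in $\mathbb R^p$ and put

$$
\sigma_T^2=J_T^{-1}[\nabla\varphi(\beta)],\qquad \hat\sigma_T^2=\hat I_T^{-1}[\nabla\varphi(\hat\beta_T)].
$$

**Corollary 2.3 (Inference through the critical point).** Under Assumption 2.1, uniformly,

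$$
\frac{\varphi(\hat\beta_T)-\varphi(\beta)}{\hat\sigma_T}\Rightarrow N(0,1),\qquad
2\Big\{\ell_T(\hat\theta_T)-\sup_{\theta':\,\varphi(\beta')=\varphi(\beta)}\ell_T(\theta')\Big\}\Rightarrow\chi_1^2 .
$$

Moreover, $\sigma_T$ is the local asymptotic minimax scale. For any estimators $\tilde\varphi_T$ and any bowl-shaped loss $L$, with $\theta_y=(\mu_y,\beta_y)=\theta+J_T^{-1/2}y$ and $Z\sim N(0,1)$,

$$
\sup_M\ \liminf_{T\to\infty}\ \sup_{|y|\le M}\mathbb E_{\theta_y}L\Big(\frac{\tilde\varphi_T-\varphi(\beta_y)}{\sigma_T}\Big)\ge\mathbb EL(Z).
$$

The lower bound applies to all estimators, and in particular to every compensator estimating equation. The next result describes the information near $\rho=1$.

**Theorem 2.4 (Three rates at criticality).** Suppose Assumption 2.1 holds.

(i) Uniformly over $v\in\mathbb R^p$ and over $\theta\in\Theta_0$ with $|\rho-1|\le KT^{-\alpha}$,
$$
J_T[v]\asymp T^{1-\alpha}|v_\mu|^2+T|v_\beta|^2+T^{1+\alpha}\big|(v_\beta\cdot\nabla G)\,r\big|^2 .
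$$
If $\nabla\rho$ does not vanish on $\Theta_0$, the choice $\varphi=\rho$ therefore gives $\sigma_T\asymp T^{-(1+\alpha)/2}$.

(ii) Let $D=1$, $\beta=(\rho,\xi)$ and $h=\rho\,g(\cdot;\xi)$, where $g$ is a probability density. Fix $\theta\in\Theta_0$ with $\rho=1$ and $\int_t^\infty g\sim At^{-\alpha}$ for some $A>0$. Then (1.2) holds.

The last theorem shows that long memory cannot be dropped, even when the shape of the kernel is known.

**Theorem 2.5 (Short memory).** Let $D=1$ and $h=\rho g$, where $g$ is a known bounded probability density with finite mean $\bar g$. Let $\Theta\subset(0,\infty)^2$ be a compact rectangle with the true value $(\mu,1)$ in its interior, and take $\varphi=\rho$. Let $R$ be a squared Bessel process of dimension $d=4\mu\bar g$, started from zero. Then

$$
T(\hat\rho_T-1)\Rightarrow\bar g\,\frac{R_1-d}{\int_0^1R_s\,ds},\qquad
\frac{\hat\rho_T-1}{\hat\sigma_T}\Rightarrow\mathcal T_d:=\frac{R_1-d}{2\big(\int_0^1R_s\,ds\big)^{1/2}} .
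$$

The law of $\mathcal T_d$ is never standard normal, because

$$
\mathbb E\mathcal T_d=-\frac d{\sqrt{2\pi}}\int_0^\infty\Big(1-\frac{\tanh s}s\Big)(\cosh s)^{-d/2}\,ds<0. \tag{2.2}
$$

For $d=1$, the law of $\mathcal T_d$ is exactly that of the Dickey–Fuller $t$-statistic.

## 3. Assumptions, examples, and scope

Parts (a) and (b) of Assumption 2.1 are regularity conditions on the parametrization. The logarithmic factors in (a) allow the decay exponents to be estimated. Part (c) concerns only the true kernel. It needs neither regular variation nor monotonicity, and a single long-memory interaction is enough.

**Example 3.1 (Omori kernels).** Take $h_{ij}(t)=A_{ij}(c_{ij}+t)^{-1-\alpha_{ij}}$, with all parameters unknown in a compact box of positive values. Each derivative in a parameter costs at most a factor $C\log(2+t)$, which gives (a). The tail determines $\alpha_{ij}$ and $A_{ij}$, and these then determine $c_{ij}$. The functions $1$, $(c_{ij}+t)^{-1}$ and $\log(c_{ij}+t)$ are linearly independent. This gives (b). Part (c) holds with $\alpha=\min_{ij}\alpha_{ij}$ whenever this minimum is below one on $\Theta_0$. Since the amplitudes are free, $\nabla\rho\ne0$.

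**Remark 3.2 (The initial condition).** A critical process with positive baselines has no stationary version of finite intensity, so a start must be specified. We use the empty start in every regime and discard no burn-in period. At criticality the growth from this start supplies most of the information about $\rho$.

**Remark 3.3 (The parametric tail).** The kernel mass at lags beyond $T$ has order $T^{-\alpha}$, which exceeds the critical standard error $T^{-(1+\alpha)/2}$. The precision in Theorem 2.4 therefore depends on the parametric form of the tail. Estimation of the branching ratio without such a form is a different problem; see Herrera-Marín (2026).

## 4. The probabilistic mechanism

Define

$$
b(t)=\frac1{|1-\rho|+(1+t)^{-\alpha}},\qquad b=b(T).
$$

We show that the mean intensities have order $b(t)$ in every regime. Thus $b$ ranges from order one, well inside the stable region, to order $T^\alpha$ at criticality. The statistical results rest on the following substitute for the ergodic theorem.

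**Theorem 4.1 (Stability of the information).** Under Assumption 2.1 there are $C,\delta>0$ such that, for all large $T$, all $\theta\in\Theta_T$ and all $v\in\mathbb R^p$,

$$
C^{-1}\big(T|v_\beta|^2+T^\delta|v|^2\big)\le J_T[v]\le C\,Tb\log^2(T)\,|v|^2, \tag{4.1}
$$

$$
\mathbb E_\theta\big|I_T[v]-J_T[v]\big|\le CT^{-\delta}J_T[v]. \tag{4.2}
$$

The error in (4.2) is relative to the information in each direction. This matters because the eigenvalues of $J_T$ have different orders.

The idea is as follows. A directional derivative of the intensity is a deterministic trend plus a linear filter of the martingale $N-\int\lambda$. The information is essentially a quadratic form in that martingale. Such a form concentrates unless a few slow modes account for a fixed fraction of it, and here a single mode contributes at most order $b^2$.

Let $\tau\asymp b^{1/\alpha}$ be the relaxation time. In the directions that excite the slow modes, the fluctuations contribute information of order at least $Tb^2/\tau$. The initial growth contributes order at least $\tau b$. Whatever the value of $\tau$,

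$$
Tb^2/\tau+\tau b\ \ge\ 2b^2\sqrt{T/b}.
$$

Long memory gives $b\lesssim T^\alpha\ll T$, so no single mode matters. With a finite-mean kernel at criticality, the mean intensity has order $T$ and the information stays random.

The same inequality $b\ll T$ controls the curvature of the parametrization. Second-order errors have size about $1/T$, while the smallest standard error is about $(Tb)^{-1/2}$.

## 5. Discussion

For long-memory Hawkes processes, the critical point changes the rates of estimation but does not change the procedure. Standard errors from the information matrix and profile likelihood intervals remain valid and efficient. For short-memory processes the same statistic is biased toward subcriticality, and its limit depends on the product of the baseline and the mean delay.

Several cases remain open. We do not treat the boundary exponent $\alpha=1$, a fixed $\rho>1$, marks, or nonlinear links with inhibition. Theorem 2.5 covers only the univariate model with known shape. Our baselines are bounded away from zero. In the rough-volatility scaling of Jaisson and Rosenbaum (2016) they vanish with $T$, the rescaled activity stays random, and we would not expect Gaussian limits for the branching ratio.

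## References

Barczy, M., Ispány, M. and Pap, G. (2014). Asymptotic behavior of conditional least squares estimators for unstable integer-valued autoregressive models of order 2. *Scand. J. Stat.* 41.

Chan, N. H. and Wei, C. Z. (1987). Asymptotic inference for nearly nonstationary AR(1) processes. *Ann. Statist.* 15.

Clinet, S. and Yoshida, N. (2017). Statistical inference for ergodic point processes and application to limit order book. *Stochastic Process. Appl.* 127.

Davis, L. and Kresin, C. (2026). Optimal estimating equations for compact-memory Hawkes processes. arXiv:2606.22730.

Dickey, D. A. and Fuller, W. A. (1979). Distribution of the estimators for autoregressive time series with a unit root. *J. Amer. Statist. Assoc.* 74.

Duverger, M. and Rousseau, J. (2026). The Bernstein–von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655.

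Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence.* Wiley.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

Filimonov, V. and Sornette, D. (2012). Quantifying reflexivity in financial markets: toward a prediction of flash crashes. *Phys. Rev. E* 85.

Hardiman, S. J., Bercot, N. and Bouchaud, J.-P. (2013). Critical reflexivity in financial markets: a Hawkes process analysis. *Eur. Phys. J. B* 86.

Hawkes, A. G. (1971). Spectra of some self-exciting and mutually exciting point processes. *Biometrika* 58.

Hawkes, A. G. and Oakes, D. (1974). A cluster process representation of a self-exciting process. *J. Appl. Probab.* 11.

Helmstetter, A. and Sornette, D. (2002). Subcritical and supercritical regimes in epidemic models of earthquake aftershocks. *J. Geophys. Res.* 107.

Herrera-Marín, M. (2026). Minimax and adaptive inference for branching ratios under long memory. arXiv:2609.38267.

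Horst, U. and Xu, W. (2024). Functional limit theorems for Hawkes processes. arXiv:2401.11495.

Jaisson, T. and Rosenbaum, M. (2015). Limit theorems for nearly unstable Hawkes processes. *Ann. Appl. Probab.* 25.

Jaisson, T. and Rosenbaum, M. (2016). Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes. *Ann. Appl. Probab.* 26.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge University Press.

Ogata, Y. (1978). The asymptotic behaviour of maximum likelihood estimators for stationary point processes. *Ann. Inst. Statist. Math.* 30.

Ogata, Y. (1988). Statistical models for earthquake occurrences and residual analysis for point processes. *J. Amer. Statist. Assoc.* 83.

Pitman, J. and Yor, M. (1982). A decomposition of Bessel bridges. *Z. Wahrsch. Verw. Gebiete* 59.

Rahimov, I. (2008). Asymptotic distribution of the CLSE in a critical process with immigration. *Stochastic Process. Appl.* 118.

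Rebolledo, R. (1980). Central limit theorems for local martingales. *Z. Wahrsch. Verw. Gebiete* 51.

van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.* 23.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

Wei, C. Z. and Winnicki, J. (1990). Estimation of the means in the branching process with immigration. *Ann. Statist.* 18.

West, K. D. (1988). Asymptotic normality, when regressors have a unit root. *Econometrica* 56.

Wood, A. T. A. (1999). Rosenthal's inequality for point process martingales. *Stochastic Process. Appl.* 81.

---

# Supplement to "Likelihood Inference at Criticality for Long-Memory Hawkes Processes"

Sections S1–S5 use Assumption 2.1. The constants in $\lesssim$ and $\asymp$ do not depend on large $T$, on $\theta\in\Theta_T$, on $t\in[0,T]$ or on the direction $v$. The same applies to $\delta>0$, which may decrease from line to line. Stochastic orders are uniform, and "w.h.p." means with probability tending to one uniformly.

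For random variables, $\|\cdot\|_n$ is the $L^n$ norm. For a deterministic kernel $\phi$ we use the following notation:

- $|\phi|_{2,t}$ is its norm in $L^2[0,t]$, and $|\phi|_2=|\phi|_{2,T}$.
- $|\phi|_\infty$ is its supremum on $[0,T]$.
- $|\phi|_{\rm op}$ is the norm of convolution by $\phi$ on $L^2[0,T]$.
- $\hat\phi(z)=\int_0^\infty e^{-zt}\phi(t)\,dt$.

Fix $\gamma\in(0,1)$ with $\alpha_+(1+\gamma)<1$. The function $b(t)$ is nondecreasing, and

$$
1\lesssim b(t)\le(1+t)^\alpha,\qquad b(2t)\le2b(t),\qquad\int_0^T\frac{dt}{b(t)}\lesssim\frac Tb .
$$

## S1. Resolvent estimates

Let $M=N-\int_0^\cdot\lambda\,dt$ and $u=\sum_{n\ge1}h^{*n}$. Let $U$ be the matrix measure with an identity atom at zero and density $u$. Solving the linear equation (2.1) gives

$$
\lambda=m+u*dM,\qquad m(t)=U[0,t]\,\mu=\mathbb E\lambda(t),\qquad dN=U*(\mu\,dt+dM). \tag{S1.1}
$$

The entries of $G$ lie in a fixed compact subset of $(0,\infty)$. By Perron–Frobenius theory, $\rho\asymp1$, the entries of $r$ are $\asymp1$, and $(G/\rho)^n$ converges at a uniform geometric rate to a matrix $rl^\top$.

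**Lemma S1.1.** There is a constant $\sigma$ such that, with $x_t=\sigma/(\sigma+t)$ and $\zeta=\min(|z|,1)$,

$$
\big|(\mathrm{Id}-\hat h(z))^{-1}\big|\lesssim\frac1{|1-\rho|+\zeta^\alpha},\qquad\operatorname{Re}z\ge x_T. \tag{S1.2}
$$

Moreover, $m_i(t)\asymp b(t)$, $|u|_\infty\lesssim1$ and $|u|_{2,t}^2\lesssim b(t)^{1-\gamma}$.

*Proof.* Let $(i,j)$ be the pair with the lower bound in Assumption 2.1(c), and write $z=x+\mathrm i\omega$ with $x>0$. For a suitable phase $\psi$,

$$
G_{ij}-|\hat h_{ij}(z)|=\int_0^\infty\{1-e^{-xt}\cos(\omega t+\psi)\}\,h_{ij}(t)\,dt .
$$

Consider the interval $[1/\zeta,(1+4\pi)/\zeta]$. If $x\ge|z|/2$, the expression in braces is at least $1-e^{-1/2}$ on this interval. Otherwise $|\omega|\ge\zeta/2$, and the cosine is nonpositive on at least a quarter of the interval. In both cases the integral is $\gtrsim\zeta^\alpha$.

Let $H$ be the matrix of the moduli of the entries of $\hat h(z)$. We have shown that $Hr\le\rho r-c\zeta^\alpha e_i$ entrywise. Applying the positive matrix $G\ge H$ gives $H^2r\le(\rho^2-c'\zeta^\alpha)r$. Since $\rho\le1+KT^{-\alpha}$, we can choose $\sigma$ so large that $c'\zeta^\alpha\ge2(\rho^2-1)$ whenever $|z|\ge x_T$. Then

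$$
1-\rho^2+c'\zeta^\alpha\gtrsim|1-\rho|+\zeta^\alpha .
$$

In the supremum norm weighted by $r$, the Neumann series for $(\mathrm{Id}-\hat h)^{-1}=(\mathrm{Id}+\hat h)(\mathrm{Id}-\hat h^2)^{-1}$ now gives (S1.2).

Since $e^{x_ts}\le e^\sigma$ for $s\le t$, Plancherel's theorem gives, for any kernel $\phi$,

$$
|\phi|_{2,t}^2\lesssim\int|\hat\phi(x_t+\mathrm i\omega)|^2\,d\omega,\qquad|\phi|_{\rm op}\lesssim\sup_\omega|\hat\phi(x_T+\mathrm i\omega)|. \tag{S1.3}
$$

On the line $\operatorname{Re}z=x_t$, (S1.2) shows that $\hat u=\hat h(\mathrm{Id}-\hat h)^{-1}$ satisfies

$$
|\hat u|\lesssim\min\{b(t),|\omega|^{-\alpha}\}\ \ \text{for }|\omega|\le1,\qquad|\hat u|\lesssim|\hat h|\ \ \text{for }|\omega|>1 .
$$

For $|\omega|\le1$ we thus have $|\hat u|^2\lesssim b(t)^{1-\gamma}|\omega|^{-\alpha(1+\gamma)}$, which is integrable. This proves the bound on $|u|_{2,t}$. The transform $\hat h\hat u$ of $u-h$ has bounded integral along $\operatorname{Re}z=x_T$. Fourier inversion then gives $|u|_\infty\lesssim1$.

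The upper bound on $m$ follows from $U[0,t]\le e^\sigma(\mathrm{Id}-\hat h(x_t))^{-1}$. For the lower bound, the renewal equation gives $\int_{[0,s]}U(dy)\big(\mathrm{Id}-\int_0^{s-y}h\big)=\mathrm{Id}$. Multiplying by $r$, we obtain

$$
r\le\int_{[0,s]}U(dy)\,r\,\big\{(1-\rho)_++C(1+s-y)^{-\alpha}\big\}.
$$

Averaging over $s\in[0,t]$ yields $r\lesssim U[0,t]\,r/b(t)$. Since $\mu\asymp r$ entrywise, $m_i(t)\gtrsim b(t)$. ∎

Fix a direction $v$ and define

$$
f=v_\beta\cdot\nabla h,\qquad k=f*U,\qquad\eta_i=\frac{\{(v_\beta\cdot\nabla G)\,r\}_i}{\rho\,r_i}.
$$

Put $f^\perp=f-\operatorname{diag}(\eta)h$ and $k^\perp=f^\perp*U$. Since $h*U=u$,

$$
k=\operatorname{diag}(\eta)\,u+k^\perp. \tag{S1.4}
$$

The next lemma says that only the first term feels the near-singularity of the resolvent.

**Lemma S1.2.** We have $|\eta|+|k|_\infty+|k^\perp|_2\lesssim|v_\beta|$ and $|k^\perp|_{\rm op}\lesssim|v_\beta|\log T$.

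*Proof.* Take $|v_\beta|=1$. Both $|f(t)|$ and $|f^\perp(t)|$ are $\lesssim\log(2+t)(1+t)^{-1-\alpha}$. This gives the bound on $\eta$ and, with $|u|_\infty\lesssim1$, the bound on $|k|_\infty$.

The matrix $F^\perp=\int_0^\infty f^\perp$ satisfies $F^\perp r=0$ by the choice of $\eta$. Hence $W=\sum_{n\ge0}F^\perp(G/\rho)^n$ is bounded, and $F^\perp=W(\mathrm{Id}-G/\rho)$. It follows that

$$
\hat f^\perp=(\hat f^\perp-F^\perp)+W\big\{(\mathrm{Id}-\hat h)+(\hat h-G)+(1-\rho^{-1})G\big\}.
$$

The inequality $|1-e^{-zt}|\le\min(|z|t,2)$ gives $|\hat f^\perp-F^\perp|\lesssim\zeta^\alpha\log(2/\zeta)$ and $|\hat h-G|\lesssim\zeta^\alpha$. Multiply the display on the right by $(\mathrm{Id}-\hat h)^{-1}$ and use (S1.2). This gives $|\hat k^\perp(z)|\lesssim\log(2/\zeta)$ for $\operatorname{Re}z=x_T$. For $|\omega|>1$ we also have $|\hat k^\perp|\lesssim|\hat f^\perp|$. Both remaining bounds follow from (S1.3). ∎

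## S2. Moments and quadratic forms

We use the cluster representation of Hawkes and Oakes (1974). On $[0,T]$, the process $N$ is the superposition of the clusters in a Poisson process of immigrants, each marked by its descendants up to time $T$. This holds for every $\rho$.

**Lemma S2.1.** For each fixed $n\ge2$ and every bounded deterministic row vector $\phi$,

$$
\Big\|\int_0^T\phi\,dM\Big\|_n^2\lesssim\int_0^T|\phi(s)|^2b(s)\,ds+|\phi|_\infty^2. \tag{S2.1}
$$

Moreover,

$$
\|\lambda_i(t)-m_i(t)\|_n\lesssim b(t)^{1-\gamma/2},\qquad\|1/\lambda_i(t)\|_n\lesssim1/b(t). \tag{S2.2}
$$

*Proof.* Rosenthal's inequality (Wood, 1999) states that

$$
\mathbb E\Big|\int\phi_j\,dM_j\Big|^n\lesssim\mathbb E\Big(\int\phi_j^2\lambda_j\Big)^{n/2}+\mathbb E\int|\phi_j|^n\lambda_j .
$$

We use induction over $n=2,4,8,\dots$. Suppose $\|\lambda_j(s)\|_{n/2}\lesssim b(s)$, which is true for $n=2$. Minkowski's and Young's inequalities then give (S2.1). Applied to $\lambda-m=u*dM$, together with Lemma S1.1, this gives the first bound in (S2.2). In particular $\|\lambda_j(s)\|_n\lesssim b(s)$, which closes the induction.

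The variable $\lambda_i(t)-\mu_i$ is a sum of nonnegative contributions over a Poisson process of clusters. Its Laplace transform therefore satisfies $\mathbb Ee^{-z(\lambda_i-m_i)}\le e^{z^2\operatorname{Var}(\lambda_i)/2}$ for $z\ge0$. Hence

$$
\mathbb P\{\lambda_i(t)<m_i(t)/2\}\le\exp\{-c\,b(t)^\gamma\}.
$$

Together with $\lambda_i\ge\mu_-$, this proves the second bound. ∎

Write $N(T)=\sum_iN_i(T)$. By (S1.1) and Lemma S1.1,

$$
\mathbb EN(T)\asymp Tb,\qquad\operatorname{Var}N(T)\lesssim Tb^3. \tag{S2.3}
$$

**Lemma S2.2 (Quadratic forms).** Let $Y=a+\phi*dM$, where the scalar function $a$ and the row vector $\phi$ are bounded and deterministic. Let $q$ be deterministic with $0\le q(t)\lesssim1/b(t)$. Then $Q=\int_0^TqY^2\,dt$ satisfies

$$
\operatorname{Var}Q\lesssim|\phi|_{\rm op}^2\,\mathbb EQ+|\phi|_2^4\,Tb .
$$

*Proof.* Let $\mathcal K$ be the integral operator with kernel $q(t)^{1/2}\phi(t-s)b(s)^{1/2}$ for $s<t$. Since $m_j\asymp b(\cdot)$, its Hilbert–Schmidt norm satisfies $\|\mathcal K\|_{\rm HS}^2\lesssim\mathbb EQ$.

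We claim that $\|\mathcal K\|\lesssim|\phi|_{\rm op}$. Put $\pi_y(t)=b(t)^{-1/2}\mathbf 1\{y<b(t)\}$. Then

$$
\int_0^\infty\pi_y(t)^2\,dy=1,\qquad\int_0^\infty\pi_y(s)\pi_y(t)\,dy=\{b(s)/b(t)\}^{1/2}\quad(s\le t).
$$

So the kernel $\phi(t-s)\{b(s)/b(t)\}^{1/2}$ has bilinear form $\int\langle\pi_yg_1,\phi*(\pi_yg_2)\rangle\,dy$. By Cauchy–Schwarz this is at most $|\phi|_{\rm op}|g_1|_2|g_2|_2$. The remaining factor $\{q(t)b(t)\}^{1/2}$ is bounded, which proves the claim.

For $s'\le s$, set

$$
\Gamma(s,s')=\int_s^Tq(t)\,\phi(t-s)^\top\phi(t-s')\,dt,\qquad\text{so that}\qquad|\Gamma(s,s')|\lesssim|\phi|_2^2/b(s).
$$

Let $\Xi(s)=\int_{[0,s)}\Gamma(s,s')\,dM(s')$. Pathwise integration by parts and Fubini's theorem give

$$
Q=\int qa^2+2\int\Big\{\int_s^Tq(t)a(t)\phi(t-s)\,dt\Big\}dM(s)+\sum_j\int\Gamma_{jj}(s,s)\,dN_j(s)+2\int\Xi^\top dM .
$$

The second term has variance $\lesssim\|\mathcal K\|^2\int qa^2\lesssim|\phi|_{\rm op}^2\mathbb EQ$.

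For the third term, let $g(s)$ be the row vector with entries $\Gamma_{jj}(s,s)$. By (S1.1), the centred term equals

$$
\int\Big\{g(s)+\int_s^Tg(t)u(t-s)\,dt\Big\}dM(s).
$$

The function $b(\cdot)$ is nondecreasing, $u\ge0$ and $\int_0^Tu\lesssim b$. Young's inequality therefore bounds the variance by a constant times

$$
b^2\int_0^T|g(s)|^2b(s)\,ds\lesssim b^2|\phi|_2^4\int_0^T\frac{ds}{b(s)}\lesssim|\phi|_2^4\,Tb .
$$

Finally, by Lemma S2.1, the variance of the last term is at most a constant times

$$
\int_0^T\|\Xi(s)\|_4^2\,b(s)\,ds\lesssim\iint_{s'<s}|\Gamma(s,s')|^2b(s)b(s')\,ds'ds+|\phi|_2^4\int_0^T\frac{ds}{b(s)} .
$$

The double integral is at most $\|\mathcal K^*\mathcal K\|_{\rm HS}^2\le\|\mathcal K\|^2\|\mathcal K\|_{\rm HS}^2$. ∎

## S3. Stability of the information

We first record a consequence of identifiability. Let $\mathcal F$ consist of the normalized differences $\{h(\cdot;\beta')-h(\cdot;\beta)\}/|\beta'-\beta|$ and the unit directional derivatives $e\cdot\nabla h(\cdot;\beta)$, for $\beta,\beta'\in B$. This set is the image of the compact set $\{(\beta,\beta',e):\beta'-\beta=|\beta'-\beta|e,\ |e|=1\}$ under the map

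$$
(\beta,\beta',e)\mapsto\int_0^1e\cdot\nabla h\big(\cdot;\beta+s(\beta'-\beta)\big)\,ds,
$$

which is continuous into $L^1$. Thus $\mathcal F$ is compact in $L^1$, and it does not contain zero.

Let $\kappa(t)=(1-t)e^{-t}$, so that $\hat\kappa(z)=z/(1+z)^2$. Convolution by $\kappa$ is injective and continuous from $L^1$ to $L^2$. By compactness, for all large $T$,

$$
\inf_{f\in\mathcal F}|\kappa*f|_{2,T/4}\gtrsim1,\qquad\text{and hence}\qquad\inf_{f\in\mathcal F}|f|_{2,T/4}\gtrsim1. \tag{S3.1}
$$

Let $Y=v\cdot\nabla\lambda$, with components $Y_i$, so that $I_T[v]=\sum_i\int Y_i^2/\lambda_i$. By (S1.1) and (S1.4),

$$
Y=a+k*dM,\qquad a=w+\operatorname{diag}(\eta)\,m+a^\perp, \tag{S3.2}
$$

where $w=v_\mu-\operatorname{diag}(\eta)\mu$ and $a^\perp(t)=\int_0^tk^\perp(s)\mu\,ds$. Assumption 2.1(a) gives the pathwise bound

$$
|Y_i(t)|\lesssim|v|\log(T)\,\lambda_i(t). \tag{S3.3}
$$

Define

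$$
\bar J[v]=\sum_i\int_0^T\frac{\mathbb EY_i(t)^2}{m_i(t)}\,dt,\qquad\tau=\min(T,b^{1/\alpha}),\qquad\varepsilon_0=\min(1/8,\alpha_-/2).
$$

Then $\tau\asymp b^{1/\alpha}$ and $b(\tau)\asymp b$.

**Lemma S3.1.**

(i) $\bar J[v]\gtrsim T|v_\beta|^2+Tb^2|\eta|^2/\tau$, and $\bar J[v]\gtrsim T|v|^2/(b^2\log^2T)$.

(ii) If $b\ge T^{\varepsilon_0}$, then $\bar J[v]\gtrsim\tau|w|^2/b+\tau b|\eta|^2$. Consequently $\bar J[v]\gtrsim b^{3/2}T^{1/2}|\eta|^2+T^\delta|v|^2$.

(iii) $J_T[v]\asymp\bar J[v]$.

*Proof.* (i) Keep only the variance of $Y_i(t)$, for times $t\ge T/2$ and lags at most $T/4$. This gives $\bar J[v]\gtrsim T|k|_{2,T/4}^2$. Since $f=k-k*h$, (S3.1) gives $|k|_{2,T/4}\gtrsim|v_\beta|$.

Each row of $\int_0^{\tau/4}u$ has sum at least $cb-1$, by Lemma S1.1. Cauchy–Schwarz, (S1.4) and Lemma S1.2 then give

$$
b|\eta|\lesssim\sqrt\tau\,|\operatorname{diag}(\eta)u|_{2,\tau/4}+|\eta|\lesssim\sqrt\tau\,\big(|k|_{2,T/4}+|v_\beta|\big).
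$$

This proves the first inequality.

By Lemma S1.2, $|a^\perp|_2^2\lesssim T\log^2(T)|v_\beta|^2\lesssim\bar J[v]\log^2T$. Also $|a|_2^2\lesssim b\,\bar J[v]$. Therefore

$$
\int_0^T|w+\operatorname{diag}(\eta)m(t)|^2\,dt\lesssim(b+\log^2T)\,\bar J[v]. \tag{S3.4}
$$

Since $\int_0^T|\operatorname{diag}(\eta)m|^2\lesssim Tb^2|v_\beta|^2\lesssim b^2\bar J[v]$, we get $T|w|^2\lesssim b^2\log^2(T)\,\bar J[v]$. The second inequality follows from $|v|\lesssim|w|+|v_\beta|$.

(ii) For $t'\in[\tau/2,\tau]$ we have $m_i(t')\asymp b\asymp\tau^\alpha$. For a sufficiently small constant $c$ and $t\le c\tau$, we have $m_i(t)\lesssim(1+c\tau)^\alpha$, and so $m_i(t)\le m_i(t')/2$. For such $t$ and $t'$,

$$
\{w_i+\eta_im_i(t)\}^2+\{w_i+\eta_im_i(t')\}^2\gtrsim w_i^2+b^2\eta_i^2 .
$$

The left side of (S3.4) is thus $\gtrsim\tau(|w|^2+b^2|\eta|^2)$, while the right side is $\lesssim b\,\bar J[v]$. This is the first claim. The geometric mean of $Tb^2/\tau$ and $\tau b$ is $b^{3/2}T^{1/2}$. Finally, $\tau/b\asymp b^{1/\alpha-1}\ge T^\delta$.

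(iii) By (S2.1) and $|k|_\infty\lesssim|v_\beta|$,

$$
\|Y_i(t)\|_4^2\lesssim\mathbb EY_i(t)^2+|v_\beta|^2. \tag{S3.5}
$$

With (S2.2) and part (i), this shows that both $J_T[v]$ and $\sum_i\int\mathbb E(Y_i^2\lambda_i)/m_i^2$ are $\lesssim\bar J[v]$. By Cauchy–Schwarz, their product is at least $\bar J[v]^2$. ∎

### Proof of Theorem 4.1

The lower bound in (4.1) follows from Lemma S3.1, using part (i) when $b<T^{\varepsilon_0}$ and part (ii) otherwise. The upper bound follows from (S3.3). We prove (4.2) separately in the two cases.

*Case $b<T^{\varepsilon_0}$.* Add a cluster with $n$ points in $[0,T]$ to the Poisson process of clusters. This increases $\lambda_i$ by a function $\Delta_i\ge0$ with $\int_0^T\Delta_i\lesssim n$. It changes $Y_i$ by at most $C|v|\log(T)\Delta_i$. By (S3.3), it changes $I_T[v]$ by at most $C|v|^2\log^2(T)\,n$.

The Poincaré inequality for Poisson processes (Last and Penrose, 2017, Theorem 18.7) bounds the variance of a functional by the expected square of its add-one difference, integrated against the intensity measure. The integral of $n^2$ against that measure is $\operatorname{Var}N(T)$. By (S2.3) and Lemma S3.1(i),

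$$
\frac{\operatorname{Var}I_T[v]}{J_T[v]^2}\lesssim\log^4(T)\,Tb^3\cdot\frac{b^4\log^4T}{T^2}\le T^{-1/8}\log^8T .
$$

*Case $b\ge T^{\varepsilon_0}$.* Let $Q=\sum_i\int Y_i^2/m_i$, so that $\mathbb EQ=\bar J[v]$. Lemmas S1.1, S1.2 and S3.1 give

$$
|k|_{\rm op}^2\lesssim b^2|\eta|^2+|v_\beta|^2\log^2T\lesssim\Big(\sqrt{b/T}+\frac{\log^2T}T\Big)\bar J[v],
$$

$$
|k|_2^2\sqrt{Tb}\lesssim\big(b^{1-\gamma}|\eta|^2+|v_\beta|^2\big)\sqrt{Tb}\lesssim\big(b^{-\gamma}+\sqrt{b/T}\big)\bar J[v].
$$

Since $T^{\varepsilon_0}\le b\lesssim T^{\alpha_+}$, Lemma S2.2 yields $\mathbb E|Q-\bar J[v]|\lesssim T^{-\delta}\bar J[v]$.

It remains to replace $m_i$ by $\lambda_i$. By (S2.2) and (S3.5),

$$
\mathbb E|I_T[v]-Q|\lesssim\sum_i\int_0^T\frac{\mathbb EY_i(t)^2+|v_\beta|^2}{b(t)^{1+\gamma/2}}\,dt .
$$

Choose $\delta_1>0$ with $|v|^2\lesssim T^{-\delta_1}\bar J[v]$, and put $t_0=T^{\delta_1/4}$. We have $\mathbb EY_i(t)^2\lesssim|v|^2(1+t)^2$, so the integral over $[0,t_0]$ is $\lesssim|v|^2t_0^3\lesssim T^{-\delta_1/4}\bar J[v]$. On $[t_0,T]$, the level $b(t)\gtrsim\min(b,t_0^\alpha)$ is at least a positive power of $T$. That part of the integral is therefore also $\lesssim T^{-\delta}\bar J[v]$. We conclude that

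$$
\mathbb E\big|I_T[v]-\bar J[v]\big|\lesssim T^{-\delta}\bar J[v]\qquad\text{when }b\ge T^{\varepsilon_0}. \tag{S3.6}
$$

The same bound then holds for $|J_T[v]-\bar J[v]|$, and (4.2) follows. ∎

Applying (4.2) to the columns of $J_T^{-1/2}$ and to their pairwise sums gives

$$
J_T^{-1/2}I_TJ_T^{-1/2}=\mathrm{Id}+O_P(T^{-\delta}). \tag{S3.7}
$$

## S4. Likelihood localization and the main limit theorems

Whenever $|v_\beta|\le1/\log T$, Assumption 2.1(a) implies $h_{ij}(t;\beta+v_\beta)\asymp h_{ij}(t;\beta)$ on $[0,T]$. For such $v$ with $\theta+v\in\Theta$, it follows that

$$
\lambda_i(t;\theta+v)\asymp\lambda_i(t),\qquad|\nabla_\beta^n\lambda_i(t;\theta+v)|\lesssim\log^n(T)\,\lambda_i(t),\quad n\le4. \tag{S4.1}
$$

The intensity is additive and linear in $\mu$. Taylor's formula therefore gives

$$
|\lambda_i(t;\theta+v)-\lambda_i(t)-Y_i(t)|\lesssim|v_\beta|^2\log^2(T)\,\lambda_i(t). \tag{S4.2}
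$$

**Lemma S4.1 (Global localization).** There is a constant $C_0$ such that, w.h.p., every $\theta+v\in\Theta$ with $\ell_T(\theta+v)\ge\ell_T(\theta)$ has $v$ in the ellipsoid $\mathcal E=\{v:J_T[v]\le C_0\log T\}$.

*Proof. Step 1: a Hellinger bound.* We use the exponential martingale method of van de Geer (1995). Let

$$
\mathsf H^2(v)=\sum_i\int_0^T\big\{\sqrt{\lambda_i(t;\theta+v)}-\sqrt{\lambda_i(t)}\big\}^2\,dt .
$$

For fixed $v$, the variable $\exp\{\tfrac12(\ell_T(\theta+v)-\ell_T(\theta)+\mathsf H^2(v))\}$ is the terminal value of a nonnegative local martingale started at one. Its expectation is at most one.

On the event $\{N(T)\le T^3\}$, which holds w.h.p., the exponent is Lipschitz in $v$ with a constant polynomial in $T$. Markov's inequality and a union bound over a net of polynomial size show that, w.h.p.,

$$
\sup_v\{\ell_T(\theta+v)-\ell_T(\theta)+\mathsf H^2(v)\}\lesssim\log T .
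$$

Thus every $v$ in the statement has $\mathsf H^2(v)\lesssim\log T$.

*Step 2: identification of the kernel.* Let $X=\kappa*dN$. We claim that, for some $c>0$, w.h.p.

$$
\inf_{f\in\mathcal F}Q_f\ge cT,\qquad\text{where }Q_f=\frac1b\int_{T/2}^T|f*X|^2\,dt. \tag{S4.3}
$$

By (S1.2), the transform of $\kappa*U$ is $\lesssim1/|1+z|$. Hence $|\kappa*U|_{\rm op}+|\kappa*U|_2\lesssim1$, and $\mathbb E\int_0^T|X|^2\lesssim Tb$.

For fixed $f\in\mathcal F$, write $f*X=\phi*(\mu\,dt+dM)$ with $\phi=f*\kappa*U$. Then $|\phi|_{\rm op}+|\phi|_2\lesssim1$. Since $\kappa*f=\phi-\phi*h$, (S3.1) gives $\mathbb EQ_f\gtrsim T|\phi|_{2,T/4}^2\gtrsim T$, with a constant independent of $f$. Lemma S2.2 gives $\operatorname{Var}Q_f\lesssim\mathbb EQ_f+Tb$. Hence $Q_f\ge\mathbb EQ_f/2$ w.h.p.

By Young's inequality, $f\mapsto(Q_f/T)^{1/2}$ is Lipschitz on $L^1$ with a constant that is $O_P(1)$. Finite nets of the compact set $\mathcal F$ now prove (S4.3).

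*Step 3: a preliminary rate.* Fix $\varepsilon=(1-\alpha_+)/8$. By Lemma S2.1, the count in each unit subinterval of $[0,T]$ has $L^n$ norm $\lesssim b$ for every $n$. So w.h.p. all these counts are at most $bT^\varepsilon$. On that event, every intensity in the model is $\lesssim bT^\varepsilon$ on $[0,T]$.

Let $\Delta=\lambda(\cdot;\theta+v)-\lambda$. Step 1 gives $\int_0^T|\Delta|^2\lesssim bT^\varepsilon\log T$. On the other hand,

$$
\kappa*\Delta=v_\mu\,te^{-t}+|v_\beta|\,f*X\qquad\text{for some }f\in\mathcal F .
$$

By (S4.3), $|v_\beta|^2Tb\lesssim bT^\varepsilon\log T+1$. Hence $|v_\beta|^2\le T^{-1+2\varepsilon}$ for large $T$.

*Step 4: conclusion.* Now (S4.1) applies, and $\sum_i\int\Delta_i^2/\lambda_i\lesssim\mathsf H^2(v)\lesssim\log T$. By (S4.2),

$$
\sum_i\int_0^T\frac{(\Delta_i-Y_i)^2}{\lambda_i}\,dt=O_P\big(T^{-2+4\varepsilon}\log^4(T)\,Tb\big)=o_P(1).
$$

Therefore $I_T[v]\lesssim\log T$ w.h.p., and (S3.7) completes the proof. ∎

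By (4.1), every $v\in\mathcal E$ satisfies $|v|\lesssim T^{-\delta}$ and $|v_\beta|^2\lesssim\log(T)/T$. In particular, $\theta+\mathcal E\subset\Theta$ for large $T$.

**Lemma S4.2 (Quadratic expansion).** We have

$$
\sup_{v\in\mathcal E}\big|\ell_T(\theta+v)-\ell_T(\theta)-v\cdot S_T+\tfrac12J_T[v]\big|=O_P(T^{-\delta}).
$$

*Proof.* Put $x_i=\lambda_i(\cdot;\theta+v)/\lambda_i-1$. On $\mathcal E$ we have $|x_i|\lesssim T^{-\delta}$, so

$$
\ell_T(\theta+v)-\ell_T(\theta)=\sum_i\int x_i\,dM_i-\big\{\tfrac12+O(T^{-\delta})\big\}\sum_i\int x_i^2\,dN_i .
$$

Expand $x_i$ to third order in $v_\beta$. The linear term contributes $v\cdot S_T$ to the first sum. The coefficients of the terms of orders $n=2,3$ are the martingales $\int(\nabla_\beta^n\lambda_i/\lambda_i)\,dM_i$. They do not depend on $v$, and they are $O_P(\sqrt{Tb}\log^3T)$. By (S4.1), the remainder is at most $C|v_\beta|^4\log^4(T)\{N(T)+\sum_i\int\lambda_i\}$. Thus, uniformly on $\mathcal E$,

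$$
\sum_i\int x_i\,dM_i=v\cdot S_T+O_P\big(\sqrt{b/T}\,\log^6T\big).
$$

For the second sum, let $V_T=\sum_i\int\nabla\lambda_i\nabla\lambda_i^\top\lambda_i^{-2}\,dN_i$. By (S4.2),

$$
\Big|\Big(\sum_i\int x_i^2\,dN_i\Big)^{1/2}-V_T[v]^{1/2}\Big|\lesssim|v_\beta|^2\log^2(T)\sqrt{N(T)}=O_P(T^{-\delta}).
$$

By (4.1) and (S3.3),

$$
|J_T^{-1/2}\nabla\lambda_i/\lambda_i|\lesssim T^{-\delta}. \tag{S4.4}
$$

Each entry of $J_T^{-1/2}(V_T-I_T)J_T^{-1/2}$ is therefore a centred martingale with variance $\lesssim T^{-2\delta}\operatorname{tr}(J_T^{-1}\mathbb EI_T)=pT^{-2\delta}$. Combining this with (S3.7) and $J_T[v]\le C_0\log T$ proves the lemma. ∎

### Proof of Theorem 2.2

The martingale $t\mapsto J_T^{-1/2}S_t$ has terminal predictable variation tending to the identity, by (S3.7). Its jumps tend to zero uniformly, by (S4.4). The martingale central limit theorem (Rebolledo, 1980) gives $Z_T\Rightarrow N_p(0,\mathrm{Id})$.

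Part (ii) is contained in Lemma S4.2.

For (iii), put $\hat v=\hat\theta_T-\theta$ and $v^*=J_T^{-1}S_T$. Both belong to $\mathcal E$ w.h.p., the first by Lemma S4.1. Comparing their likelihoods in Lemma S4.2 gives $J_T[\hat v-v^*]=o_P(1)$. It also gives $2\{\ell_T(\hat\theta_T)-\ell_T(\theta)\}=|Z_T|^2+o_P(1)$.

It remains to treat $\hat I_T$. The ratio $\lambda_i(t;\hat\theta_T)/\lambda_i(t)$ tends to one uniformly in $t$. By (S4.1) and (4.1), simultaneously for all $v$,

$$
\sum_i\int_0^T\frac{\{v\cdot\nabla\lambda_i(t;\hat\theta_T)-Y_i(t)\}^2}{\lambda_i(t)}\,dt\lesssim|v_\beta|^2|\hat v_\beta|^2\log^4(T)\sum_i\int_0^T\lambda_i=J_T[v]\,O_P\Big(\frac{b\log^5T}T\Big).
$$

Together with (S3.7), this completes (i). ∎

### Proof of Corollary 2.3

By (4.1),

$$
\sigma_T=\sup_{v\ne0}\frac{\nabla\varphi\cdot v}{J_T[v]^{1/2}}\gtrsim\frac1{\sqrt{Tb}\,\log T},\qquad\text{so that}\qquad\frac{\log T}T=o(\sigma_T).
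$$

Put $y=J_T^{1/2}v$, and let $e=J_T^{-1/2}\nabla\varphi/\sigma_T$, which is a unit vector. Taylor's formula gives, uniformly on $\mathcal E$,

$$
\{\varphi(\beta+v_\beta)-\varphi(\beta)\}/\sigma_T=e\cdot y+o(1). \tag{S4.5}
$$

By (4.1) again, $|J_T^{-1/2}\{\nabla\varphi(\hat\beta_T)-\nabla\varphi(\beta)\}|\lesssim T^{-1/2}|\hat v_\beta|=o_P(\sigma_T)$. Hence $\hat\sigma_T/\sigma_T\to1$ in probability, and the Wald statistic equals $e\cdot Z_T+o_P(1)$.

The constrained maximizer has likelihood at least $\ell_T(\theta)$, so w.h.p. its displacement from $\theta$ lies in $\mathcal E$. By (S4.5) it satisfies $e\cdot y=o(1)$. Conversely, (S4.5) and the intermediate value theorem give a feasible point of the form $y=Z_T-(e\cdot Z_T)e+o(1)e$. By Lemma S4.2, the profile likelihood ratio statistic equals $(e\cdot Z_T)^2+o_P(1)$.

Finally, Theorem 2.2(i)–(ii) says that the experiments $\{\mathbb P_{\theta_y}\}$ are locally asymptotically normal with identity information. By (S4.5), the normalized functional is asymptotically linear in $y$ with a unit gradient. Pass to subsequences along which $e$ converges. The lower bound is then the Hájek–Le Cam minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). ∎

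## S5. Proof of Theorem 2.4

Here $b\asymp T^\alpha\gg T^{\varepsilon_0}$ and $\tau\asymp T$. By (S3.6), $J_T[v]=\{1+o(1)\}\bar J[v]$ uniformly in $v$. Lemma S3.1 gives

$$
\bar J[v]\gtrsim T^{1-\alpha}|w|^2+T|v_\beta|^2+T^{1+\alpha}|\eta|^2. \tag{S5.1}
$$

View $\bar J[v]$ as a squared Hilbert norm of $Y$, and use (S3.2) to write

$$
Y=\{w+\operatorname{diag}(\eta)m\}+k^\perp*dM+a^\perp+\operatorname{diag}(\eta)\,u*dM .
$$

The first two terms are orthogonal. Their squared norms are $\lesssim T^{1-\alpha}|w|^2+T^{1+\alpha}|\eta|^2$ and $\lesssim T|v_\beta|^2$, respectively.

The last two terms are negligible relative to (S5.1). The fourth has squared norm $\lesssim Tb^{1-\gamma}|\eta|^2$. For the third, use $|a^\perp(t)|^2\lesssim t|v_\beta|^2$ when $t\le T^{1/4}$, and $m_i(t)\gtrsim T^{\alpha/4}$ afterwards. Its squared norm is then

$$
\lesssim\big(T^{1/2}+T^{1-\alpha/4}\log^2T\big)|v_\beta|^2 .
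$$

Thus (S5.1) is two-sided. We may replace $w$ by $v_\mu$ in it, because $|w-v_\mu|\lesssim|\eta|$. Since $|\eta|\asymp|(v_\beta\cdot\nabla G)r|$, this proves the display in (i).

The derivative of the Perron root is $\nabla\rho\cdot v=l^\top(v_\beta\cdot\nabla G)r$, where $l^\top r=1$. It is therefore $O(|\eta|)$, which gives $\sigma_T^2\lesssim T^{-1-\alpha}$. Taking $v=\nabla\rho$ gives the reverse inequality.

In the setting of (ii), $\eta=v_\rho$ and $k^\perp$ depends only on $v_\xi$. The decomposition above yields

$$
\sigma_T^{-2}=\min_{v:\,v_\rho=1}J_T[v]\sim\min_w\int_0^T\frac{(w+m)^2}m\,dt=\int_0^Tm\,dt-\frac{T^2}{\int_0^Tm^{-1}\,dt}.
$$

The renewal function $m/\mu$ is regularly varying with index $\alpha$ (Feller, 1971, Section XIV.3). Hence

$$
\int_0^Tm\,dt\sim\frac{Tm(T)}{1+\alpha},\qquad\int_0^T\frac{dt}m\sim\frac T{(1-\alpha)\,m(T)} .
$$

It follows that $\sigma_T^{-2}\sim\alpha^2\int_0^Tm\,dt=\alpha^2\,\mathbb EN(T)$. By (S2.3), $N(T)/\mathbb EN(T)\to1$ in probability. Corollary 2.3 now gives (1.2). ∎

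## S6. Proof of Theorem 2.5

*Step 1: the diffusion limit.* This limit is of the type obtained by Jaisson and Rosenbaum (2015) and Horst and Xu (2024). We include a direct argument.

Let $\Lambda(t)=\int_0^t\lambda$, $\bar G(t)=\int_t^\infty g$ and $E(t)=\int_{[0,t]}\bar G(t-s)\,dN(s)$. Since $\rho=1$, we have $\Lambda=\mu t+N-E$, that is,

$$
E(t)=\mu t+M(t).
$$

The elementary renewal theorem gives $\mathbb E\Lambda(T)=O(T^2)$. By Doob's inequality, $\sup_{t\le T}E(t)=O_P(T)$. Since $\bar G\ge1/2$ near zero, the largest count in a window of any fixed length $A$ is also $O_P(T)$. Therefore, uniformly in $t\le T$,

$$
0\le\bar gN(t)-\int_0^tE\,ds=\int_{[0,t]}\Big(\int_{t-s}^\infty\bar G\Big)dN(s)\le N(T)\int_A^\infty\bar G+O_P(T).
$$

Letting $A\to\infty$ shows that this difference is $o_P(T^2)$.

Consequently, $X_T(t)=E(Tt)/T$ has drift $\mu t$ and jumps of size $1/T$. The predictable variation of its martingale part is $\Lambda(Tt)/T^2=\bar g^{-1}\int_0^tX_T+o_P(1)$, locally uniformly in $t$. The equation

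$$
dX=\mu\,dt+(X^+/\bar g)^{1/2}\,dB,\qquad X_0=0,
$$

where $B$ is a Brownian motion, is well posed, and its solution has the law of $R/(4\bar g)$. The diffusion approximation theorem of Ethier and Kurtz (1986, Theorem 7.4.1) gives $X_T\Rightarrow X$. Hence

$$
\Big(\frac{M(T)}T,\frac{\Lambda(T)}{T^2}\Big)\Rightarrow\Big(\frac{R_1-d}{4\bar g},\ \frac1{4\bar g^2}\int_0^1R_s\,ds\Big). \tag{S6.1}
$$

*Step 2: consistency of the baseline.* Let $A_T=\int_0^Tdt/\lambda$. By Cauchy–Schwarz,

$$
A_{2^{j+1}}-A_{2^j}\ge4^j/\Lambda(2^{j+1}).
$$

By Fatou's lemma, $\liminf_j\Lambda(2^{j+1})/4^j<\infty$ almost surely. Thus $A_T\to\infty$ almost surely.

Every intensity in the model has the form $\rho'(\lambda+\nu)$ with $\rho'>0$ and $\nu>-\mu$. Fixing $\nu$ defines a ray from the origin of the parameter plane. On that ray, the likelihood is maximized at

$$
\rho'=\frac{N(T)}{\Lambda(T)+\nu T}.
$$

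By (S6.1), the maximum exceeds $\ell_T(\theta)$ by

$$
\int_0^T\log(1+\nu/\lambda)\,dN-\nu T+O_P(1).
$$

For fixed $0<|\nu|\le\mu/2$, the first two terms equal a martingale with predictable variation $O(A_T)$, minus a drift of at least $c\nu^2A_T$. The strong law for martingales shows that their sum tends to $-\infty$.

The set where the likelihood is at least $\ell_T(\theta)$ is convex and contains $\theta$. With probability tending to one it misses the two rays $\pm\nu$, and so it lies between them. Hence the ray containing $\hat\theta_T$ has $\hat\nu\to0$ in probability. The maximizer on this ray tends to $(\mu,1)$, so it lies in $\Theta$ and equals $\hat\theta_T$, with probability tending to one. Therefore

$$
T(\hat\rho_T-1)=\frac{M(T)/T-\hat\nu}{\Lambda(T)/T^2+\hat\nu/T},
$$

and (S6.1) gives the first limit.

*Step 3: the Wald statistic.* Write $\hat\lambda=\lambda(\cdot;\hat\theta_T)$. Then $\int_0^T\hat\lambda\,dt=N(T)$, and $\int_0^Tdt/\hat\lambda\asymp A_T\to\infty$. Inverting the $2\times2$ matrix $\hat I_T$ gives

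$$
\hat\sigma_T^{-2}=\hat\rho_T^{-2}\Big\{N(T)-\frac{T^2}{\int_0^Tdt/\hat\lambda}\Big\}=\Lambda(T)\{1+o_P(1)\}.
$$

The Wald statistic is thus $M(T)/\sqrt{\Lambda(T)}+o_P(1)$, which converges in law to $\mathcal T_d$ by (S6.1).

*Step 4: the mean of the limit.* Pitman and Yor (1982) give, for $a\ge0$ and $s>0$,

$$
\mathbb E\exp\Big(-aR_1-\frac{s^2}2\int_0^1R\Big)=\Big(\cosh s+\frac{2a}s\sinh s\Big)^{-d/2}.
$$

Differentiating at $a=0$ yields

$$
\mathbb E\Big[(R_1-d)\exp\Big(-\frac{s^2}2\int_0^1R\Big)\Big]=-d\Big(1-\frac{\tanh s}s\Big)(\cosh s)^{-d/2}.
$$

Integrate over $s>0$ and use $y^{-1/2}=\sqrt{2/\pi}\int_0^\infty e^{-s^2y/2}\,ds$. The terms in $R_1$ and in $d$ are separately integrable, so Fubini's theorem gives (2.2). ∎
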